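\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cSS}{\mathcal{SS}^c}
\newcommand{\Bc}{\mathcal{B}^{c}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\spt}{\operatorname{supp}}

\begin{document}

\title{A short proof of the stability theorems for\\ inhomogeneous discounted Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\lambda(x)u+h(x,d_xu)=c$ on a closed manifold, where $h$ is a Tonelli Hamiltonian and the discount factor $\lambda$ is positive somewhere. Jin, Yan and Zhao proved that an asymptotically stable solution exists exactly when $c$ exceeds a critical value $c_0$. They also found its basin and its sharp rate of attraction, and related $c_0$ to Mather measures of zero mean discount. We give a short proof of all four of their theorems. It rests on two observations. Above a strict subsolution, the solution semigroup is a contraction for large times. Conversely, the time average of a trajectory that has strictly increased is a strict subsolution. No earlier result on stability or large-time behavior is used.
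\end{abstract}

\section{Introduction}

Let $M$ be a closed, connected, smooth Riemannian manifold. For $c\in\R$, we study the stationary equation
\begin{equation}\label{S}\tag{dS$_c$}
\lambda(x)u+h(x,d_xu)=c,\qquad x\in M,
\end{equation}
together with the Cauchy problem
\begin{equation}\label{E}\tag{dE$_c$}
\partial_tU+\lambda(x)U+h(x,\partial_xU)=c\quad\text{on }M\times(0,+\infty),\qquad U(\cdot,0)=\varphi\in C(M).
\end{equation}
Throughout, $h:T^*M\to\R$ and $\lambda:M\to\R$ are $C^\infty$ and satisfy
\begin{itemize}
\item[(H1)] $\partial^2_ph$ is positive definite everywhere;
\item[(H2)] $h(x,p)/|p|_x\to+\infty$ as $|p|_x\to\infty$, uniformly in $x$;
\item[(H3)$_+$] $\lambda_+:=\max_M\lambda>0$.
\end{itemize}
The last assumption leaves two cases:
\[
(+)\quad \min_M\lambda\geqslant0,\qquad\qquad(\pm)\quad\min_M\lambda<0 .
\]
Solutions are viscosity solutions. We write $\|\cdot\|$ for the sup-norm. Limits of functions on $M$ are uniform, and $\varphi<\chi$ means strict inequality at every point.

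\subsection{Summary of related work}

If $\min\lambda>0$, the solution semigroup of \eqref{E} is a strict contraction and stability is immediate. Zavidovique \cite{Z} studied nonnegative discount factors that are positive on the Aubry set. In the case $(\pm)$, the critical value was introduced in \cite{JYZ1}. Ni and Wang \cite{NW} then constructed the maximal solution and the minimal forward solution. They showed that, for $c>c_0$, the former attracts all data lying above the latter. For general contact Hamiltonians $H$, Ruan, Wang and Yan \cite{RWY} proved that a solution is locally exponentially stable if $\partial_uH$ has positive mean for each of its Mather measures. Ni and Yan \cite{NY} gave a PDE version of this criterion.

Theorems A--D below are due to Jin, Yan and Zhao \cite{JYZ}. Their proof combines the large-time theorems of \cite{NW}, the local stability theorem of \cite{RWY} and an existence criterion from \cite{WY}. The proof given here needs none of these. Apart from textbook facts, it uses only the finite-time variational formula for \eqref{E} and the smoothing of Lipschitz subsolutions. Theorems A and B are obtained without Mather measures and without compactness estimates for the semigroup.

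Several ingredients have precedents. Our inequality \eqref{key} is the one behind the test function $\ln(u-\psi)$ of \cite[Section 4.1]{JYZ}, where it is integrated against the Mather measures of a solution already known to be stable. We use it instead along the minimizers of the Cauchy problem, before any solution has been constructed. It then yields existence, maximality and exponential stability together. This is in the spirit of the fixed point theory of monotone concave operators \cite{Du}, and of the decay of discount weights along calibrated curves in \cite{Z,DNYZ}. The curve in Lemma \ref{upper} is that of \cite{JYZ1,NW}. Bounding the rate through occupation measures is an idea of \cite{RWY}. The opposite bound and the proof of (C3) streamline \cite[Appendix D and Section 4.3]{JYZ}. Averaging in time by Jensen's inequality is a familiar device for convex Hamiltonians.

\subsection{Definitions and preliminary observations}

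Let $T_t\varphi=U(\cdot,t)$ be the \textbf{solution semigroup} of \eqref{E}. Its fixed points are the solutions of \eqref{S}. Let $\breve T_t$ be the solution semigroup for the reversed data $(-\lambda(x),h(x,-p))$. The \textbf{forward semigroup} is $T^+_t\varphi:=-\breve T_t(-\varphi)$.

\begin{definition}[\cite{RWY}]
A solution $u$ of \eqref{S} is \textbf{asymptotically stable} if $\sup_{t\geqslant0}\|T_t\varphi-u\|\to0$ as $\varphi\to u$, and $\lim_{t\to\infty}T_t\varphi=u$ for all $\varphi$ in a neighborhood of $u$.
\end{definition}

The \textbf{critical value} and the set of smooth \textbf{strict subsolutions} are
\[
c_0:=\inf_{\psi\in C^\infty(M)}\max_{x\in M}\,[\lambda\psi+h(x,d_x\psi)]\in[-\infty,+\infty),\qquad
\cSS:=\{\psi\in C^\infty(M):\lambda\psi+h(x,d_x\psi)<c\}.
\]
Thus $\cSS\neq\emptyset$ if and only if $c>c_0$. Our two observations pass from a strict subsolution to stability, and back.

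\begin{proposition}\label{P1}
Let $c>c_0$.
\begin{enumerate}[(1)]
\item The equation \eqref{S} has a maximal solution $u^c_-$, and $u^c_-$ is asymptotically stable. For each $\psi\in\cSS$ we have $u^c_->\psi$, and $T_t\varphi\to u^c_-$ for all $\varphi\geqslant\psi$.
\item If $(\pm)$ holds, then $\{T^+_t\}$ has a minimal fixed point $v^c_+$, and $T^+_t\psi\to v^c_+$ for each $\psi\in\cSS$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{P2}
Let $u$ be a solution of \eqref{S}. Then $c\geqslant c_0$. If moreover $T_\tau\varphi>\varphi$ for some $\tau>0$ and some continuous $\varphi<u$, then there is $\psi\in\cSS$ with $\psi<u$. In particular, $c>c_0$ in that case.
\end{proposition}

Put $H(x,p,z)=\lambda(x)z+h(x,p)-c$ on $T^*M\times\R$. The \textbf{characteristic system} of \eqref{E} is
\begin{equation}\label{CH}\tag{CH$_c$}
\dot x=\partial_pH,\qquad \dot p=-\partial_xH-\lambda(x)p,\qquad \dot z=\langle p,\partial_pH\rangle-H .
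\end{equation}
A solution $u$ of \eqref{S} is Lipschitz. Let $D^*u(x)$ be the set of limits of $d_{x_k}u$ along points of differentiability $x_k\to x$, and let $\mathrm J^1_u:=\{(x,p,u(x)):p\in D^*u(x)\}$. This set is compact, and $H=0$ on it.

\begin{definition}
We denote by $\fM_u$ the set of Borel probability measures that are invariant under \eqref{CH} and supported in $\mathrm J^1_u$. The set $\fM^c$ of \textbf{Mather measures} is the closed convex hull of the union of the $\fM_u$ over all solutions $u$. Finally, $\mathcal M_0(c)$ is the closure of the union of the supports of the ergodic measures $\mu\in\fM^c$ with $\int\lambda\,d\mu=0$.
\end{definition}

\subsection{Statement of the results}

The following are Theorems A--D of \cite{JYZ}, with the same hypotheses and conclusions.

\begin{TheoremX}\label{A}
An asymptotically stable solution of \eqref{S} exists if and only if $c>c_0$. It is then unique, and it is $u^c_-$.
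\end{TheoremX}

For $c>c_0$, let $\Bc:=\{\varphi\in C(M):\lim_{t\to\infty}T_t\varphi=u^c_-\}$ be the \textbf{basin} of $u^c_-$.

\begin{TheoremX}\label{B}
Let $c>c_0$.
\begin{enumerate}[(B1)]
\item In the case $(+)$, $\Bc=C(M)$.
\item In the case $(\pm)$, $\Bc=\{\varphi\in C(M):\varphi>v^c_+\}$.
\end{enumerate}
\end{TheoremX}

With the convention $\ln0=-\infty$, the rates of attraction are
\[
R(c,\varphi):=-\limsup_{t\to\infty}\frac1t\ln\|T_t\varphi-u^c_-\|,\qquad R(c):=\inf_{\varphi\in\Bc}R(c,\varphi).
\]

\begin{TheoremX}\label{C}
Let $c>c_0$.
\begin{enumerate}[(C1)]
\item $R(c)=\inf\big\{\int\lambda\,d\mu:\mu\in\fM_{u^c_-}\big\}>0$.
\item If $\varphi\in\Bc$ and $\varphi<u^c_-$, then $\lim_{t\to\infty}\frac1t\ln\|T_t\varphi-u^c_-\|=-R(c)$.
\item $R(c)\to\lambda_+$ as $c\to+\infty$.
\end{enumerate}
\end{TheoremX}

\begin{TheoremX}\label{D}
Suppose that \eqref{S} has a solution. If $\mathcal M_0(c)\neq\emptyset$, then $c=c_0$. In the case $(+)$, the converse holds as well.
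\end{TheoremX}

\subsection{Organization of the paper}

Section 2 proves the two observations, and Section 3 deduces Theorems \ref{A} and \ref{B}. Sections 4 and 5 treat Theorems \ref{C} and \ref{D}. The quoted results are stated in Appendix \ref{app}.

\section{Proof of the preliminary observations}

Let $\Lambda:=\|\lambda\|$, and let $l:TM\to\R$ be the Legendre transform of $h$. To a Lipschitz curve $\gamma:[0,t]\to M$ we attach a linear equation and a weight:
\begin{equation}\label{ode}
\dot z=l(\gamma,\dot\gamma)+c-\lambda(\gamma)z,\qquad\qquad D(\gamma):=\exp\Big(-\int_0^t\lambda(\gamma(s))\,ds\Big).
\end{equation}
The variational formula (Proposition \ref{var}) reads
\begin{equation}\label{LO}
T_t\varphi(x)=\min\big\{z(t):\ \gamma(t)=x,\ z\text{ solves \eqref{ode}},\ z(0)=\varphi(\gamma(0))\big\}.
\end{equation}
We call a curve attaining the minimum a \textbf{minimizer for} $\varphi$. Along a minimizer $z(s)=T_s\varphi(\gamma(s))$ for all $s$, since a better initial arc would lower $z(t)$.

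The difference of two solutions of \eqref{ode} is multiplied by $D(\gamma)$ between times $0$ and $t$. Hence, if $\gamma$ is a minimizer for $\varphi$ ending at $x$, then
\begin{equation}\label{cmp}
T_t\chi(x)-T_t\varphi(x)\leqslant D(\gamma)\,(\chi-\varphi)(\gamma(0))\qquad\text{for all }\chi\in C(M).
\end{equation}
So $T_t$ preserves both $\leqslant$ and $<$. Take $x$ maximizing $|T_t\varphi-T_t\chi|$, and exchange $\varphi$ and $\chi$ if necessary. This gives
\begin{equation}\label{lip}
\|T_t\varphi-T_t\chi\|\leqslant D(\gamma)\,\|\varphi-\chi\|\qquad\text{for some minimizer $\gamma$ for $\varphi$ or for $\chi$}.
\end{equation}
In particular $T_t$ is continuous, because $D(\gamma)\leqslant e^{\Lambda t}$.

\subsection{Proof of Proposition \ref{P1}}

\begin{lemma}\label{upper}
For $\tau>0$, let $C_\tau:=\max\{|l(x,v)|:|v|_x\leqslant\operatorname{diam}(M)/\tau\}$ and $B:=|c|+C_\tau$. Then
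\[
T_t\varphi\leqslant e^{\Lambda\tau}\big(\max\{\|\varphi\|,B/\lambda_+\}+\tau B\big)\qquad\text{for all }t\geqslant\tau .
\]
\end{lemma}

\begin{proof}
In \eqref{LO}, let $\gamma$ rest at a maximum point of $\lambda$ until time $t-\tau$, and then follow a shortest geodesic to $x$. Along this curve $l+c\leqslant B$. During the rest, $\dot z\leqslant B-\lambda_+z$, so $z(t-\tau)\leqslant\max\{\|\varphi\|,B/\lambda_+\}$. Solving \eqref{ode} on $[t-\tau,t]$ gives the bound.
\end{proof}

Fix $\psi\in\cSS$ and let $\eps:=c-\max_M[\lambda\psi+h(x,d_x\psi)]>0$. For any solution of \eqref{ode}, put $w:=z-\psi(\gamma)$. Fenchel's inequality gives
\begin{equation}\label{key}
\dot w+\lambda(\gamma)w=l(\gamma,\dot\gamma)-\langle d\psi,\dot\gamma\rangle+c-\lambda(\gamma)\psi(\gamma)\geqslant\eps .
\end{equation}
For $0<m\leqslant\eps/\lambda_+$ and $K\geqslant m$, set
\[
X(m,K):=\{\varphi\in C(M):\ \varphi\geqslant\psi+m,\ \ T_s\varphi\leqslant\psi+K\text{ for all }s\geqslant0\}.
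\]
By Lemma \ref{upper} and monotonicity, every order interval $\{\varphi:\varphi_1\leqslant\varphi\leqslant\varphi_2\}$ with $\varphi_1>\psi$ is contained in some $X(m,K)$.

\begin{lemma}\label{contr}
Each $T_t$ maps $X(m,K)$ into itself, and
\begin{equation}\label{con}
\|T_t\varphi-T_t\chi\|\leqslant\frac Km\,e^{-\eps t/K}\,\|\varphi-\chi\|\qquad\text{for all }\varphi,\chi\in X(m,K).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma:[0,t]\to M$ be a minimizer for $\varphi\in X(m,K)$. Then $w(s)=(T_s\varphi-\psi)(\gamma(s))$, so $w\leqslant K$ and $w(0)\geqslant m$. By \eqref{key}, $\dot w>0$ whenever $0\leqslant w<m$. Hence $w\geqslant m$ on $[0,t]$. As the endpoint of $\gamma$ is arbitrary, $T_t\varphi\in X(m,K)$. Dividing \eqref{key} by $w$ and integrating, we obtain
\[
\int_0^t\lambda(\gamma)\,ds\geqslant\int_0^t\frac{\eps}{w}\,ds-\ln\frac{w(t)}{w(0)}\geqslant\frac{\eps t}{K}-\ln\frac Km .
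\]
Thus $D(\gamma)\leqslant\frac Km e^{-\eps t/K}$. The same holds for the minimizers for $\chi$, and \eqref{lip} gives \eqref{con}.
\end{proof}

\noindent\textit{Proof of (1).} Take $\varphi>\psi$ and a set $X(m,K)$ containing it. Applying \eqref{con} to $\varphi$ and $T_s\varphi$, we get
\[
\|T_{t+s}\varphi-T_t\varphi\|\leqslant (K^2/m)\,e^{-\eps t/K}\qquad\text{for all }s,t\geqslant0 .
\]
So $T_t\varphi$ converges to some $u\geqslant\psi+m$. By continuity $T_su=u$ for all $s$, that is, $u$ solves \eqref{S}.

Any $\chi>\psi$ lies together with $u$ in some $X(m',K')$, so $T_t\chi\to u$ by \eqref{con}. A single such set contains the whole ball $\|\chi-u\|\leqslant m/2$, so \eqref{con} also shows that $u$ is asymptotically stable.

Any solution $u'$ satisfies $u'=T_tu'\leqslant T_t\max\{u',u\}\to u$. Thus $u$ is the maximal solution, and in particular it does not depend on $\psi$. Since $\psi-\delta\in\cSS$ for small $\delta>0$, the convergence extends to all $\chi\geqslant\psi$.

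\medskip
\noindent\textit{Proof of (2).} The reversed data satisfy (H1), (H2) and (H3)$_+$, and $-\psi$ is a strict subsolution for them. Apply (1) to $\breve T_t$ and change signs. \qed

\subsection{Proof of Proposition \ref{P2}}

The solution $u$ is Lipschitz and satisfies \eqref{S} almost everywhere. So $c_0\leqslant c$ by smoothing (Proposition \ref{smooth}).

Now let $\varphi<u$ and $T_\tau\varphi>\varphi$. The function $U(x,s)=T_s\varphi(x)$ is Lipschitz on $M\times[1,1+\tau]$. Since the semigroup preserves strict inequalities, $U(\cdot,s)<u$ and $U(\cdot,1+\tau)>U(\cdot,1)$. Consider the Lipschitz function
\[
v(x):=\frac1\tau\int_1^{1+\tau}U(x,s)\,ds<u(x).
\]
By the theorems of Rademacher and Fubini, for almost every $x$, the function $U$ is differentiable at $(x,s)$ for almost every $s$, and \eqref{E} holds there. At such an $x$, dominated convergence gives $d_xv=\frac1\tau\int_1^{1+\tau}\partial_xU\,ds$. We average \eqref{E} in $s$ and apply Jensen's inequality:
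\[
\lambda v+h(x,d_xv)\leqslant c-\frac1\tau\min_M\big[U(\cdot,1+\tau)-U(\cdot,1)\big]<c .
\]
Smoothing $v$ by Proposition \ref{smooth} produces $\psi\in\cSS$ with $\psi<u$. \qed

\section{Proof of Theorems \ref{A} and \ref{B}}

\subsection{The asymptotically stable solution}

If $c>c_0$, then $u^c_-$ is asymptotically stable by Proposition \ref{P1}. Conversely, let $u$ be any asymptotically stable solution. For small $\delta>0$ we have $T_t(u-\delta)\to u$, so $T_\tau(u-\delta)>u-\delta$ for large $\tau$. Proposition \ref{P2} gives $c>c_0$ and some $\psi\in\cSS$ with $\psi<u$. By Proposition \ref{P1}, $u=\lim_{t\to\infty}T_tu=u^c_-$. This proves Theorem \ref{A}. \qed

\begin{remark}
The assumption (H3)$_+$ is necessary. If $\lambda\leqslant0$, then $D(\gamma)\geqslant1$, and \eqref{cmp} gives $T_t(u-\delta)\leqslant u-\delta$ for every solution $u$ and all $\delta,t>0$.
\end{remark}

\subsection{The basin}

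Fix $\psi\in\cSS$. In the case $(+)$, we have $\psi-k\in\cSS$ for every constant $k\geqslant0$. Every $\varphi\in C(M)$ lies above one of these functions, so (B1) follows from Proposition \ref{P1}.

Assume $(\pm)$. Write \eqref{LO} for $\breve T_t$, whose Lagrangian is $l(x,-v)$. Reversing time and the sign of $z$, we find
\[
T^+_t\psi(y)=\max\big\{z(0):\ \gamma(0)=y,\ z\text{ solves \eqref{ode}},\ z(t)=\psi(\gamma(t))\big\}.
\]
It follows that
\begin{equation}\label{dual}
T_t\varphi>\psi\quad\Longleftrightarrow\quad\varphi>T^+_t\psi .
\end{equation}
Indeed, distinct solutions of \eqref{ode} never meet. So each side says that, over every curve $\gamma$, the solution starting at $\varphi(\gamma(0))$ lies strictly above the solution ending at $\psi(\gamma(t))$.

By Proposition \ref{P1}(1), $\varphi\in\Bc$ if and only if $T_t\varphi>\psi$ for some $t$. By \eqref{dual}, this means that $\varphi>T^+_t\psi$ for some $t$. Now $T^+_t\psi\to v^c_+$, and $T^+_t\psi\geqslant T^+_tv^c_+=v^c_+$ because $\psi>v^c_+$ (Proposition \ref{P1}(1) for the reversed data). So the condition is equivalent to $\varphi>v^c_+$, which is (B2). \qed

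\section{Proof of Theorem \ref{C}}

\subsection{From long minimizers to Mather measures}

Along an orbit $(x,p,z)$ of \eqref{CH}, we have $p=\partial_vl(x,\dot x)$ and $\dot H=-\lambda H$, and $z$ solves \eqref{ode} over the curve $x(\cdot)$. The next lemma holds for every $c$.

\begin{lemma}\label{meas}
Let $u$ solve \eqref{S}, and let $T_t\varphi\to u$. Let $\gamma_n:[0,t_n]\to M$ be minimizers for $\varphi$, with $t_n\to\infty$. Then there is $\mu\in\fM_u$ such that, along a subsequence,
\[
\frac1{t_n}\ln D(\gamma_n)\longrightarrow-\int\lambda\,d\mu .
\]
\end{lemma}

\begin{proof}
By Proposition \ref{var}, $\gamma_n$ lifts to an orbit $(\gamma_n,p_n,z_n)$ of \eqref{CH} with $z_n(s)=T_s\varphi(\gamma_n(s))$. In particular, the $z_n$ are uniformly bounded. By the mean value theorem, each time interval of length one contains a point where $|\dot z_n|\leqslant2\sup|z_n|$. At that point \eqref{ode} bounds $l(\gamma_n,\dot\gamma_n)$, hence $\dot\gamma_n$, $p_n$ and $H$. As $\dot H=-\lambda H$, the function $H$ is bounded on the whole interval, and so is $p_n$ by (H2). All these bounds are uniform, so the orbits stay in one compact set.

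By the Krylov--Bogoliubov argument, a subsequence of their occupation measures converges to a compactly supported invariant probability measure $\mu$. This gives the stated limit, and also
\[
\int|z-u(x)|\,d\mu\leqslant\lim_{n\to\infty}\frac1{t_n}\int_0^{t_n}\|T_s\varphi-u\|\,ds=0 .
\]
So $\spt\mu$ consists of complete orbits on which $z=u(x)$.

It remains to see that such an orbit lies in $\mathrm J^1_u$. At any given time, Proposition \ref{clarke} provides $q\in D^*u(x)$ with $\dot z\leqslant\langle q,\dot x\rangle$. Since $h(x,q)=c-\lambda(x)z$, the equation \eqref{ode} turns this into $l(x,\dot x)+h(x,q)\leqslant\langle q,\dot x\rangle$. This forces equality in Fenchel's inequality, so $p=\partial_vl(x,\dot x)=q\in D^*u(x)$.
\end{proof}

\subsection{The sharp rate}

Let $c>c_0$, $u=u^c_-$ and $a:=\inf_{\mu\in\fM_u}\int\lambda\,d\mu$. Lemma \ref{meas} with $\varphi=u$ shows that $\fM_u\neq\emptyset$, so $a\leqslant\lambda_+$. For $\varphi\in\Bc$, write $r(t):=\|T_t\varphi-u\|$.

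Choose $t_n\to\infty$ with $\frac1{t_n}\ln r(t_n)\to-R(c,\varphi)$. By \eqref{lip}, $r(t_n)\leqslant D(\gamma_n)\,r(0)$. After passing to a subsequence, the $\gamma_n$ are all minimizers for $\varphi$ or all minimizers for $u$. Lemma \ref{meas} applies in both cases and gives
\begin{equation}\label{up}
R(c,\varphi)\geqslant a\qquad\text{for all }\varphi\in\Bc .
\end{equation}

Suppose in addition that $\varphi\leqslant u-\delta$ with $\delta>0$, and let $\mu\in\fM_u$. On the orbit $(x(s),p(s),z(s))$ of any point of $\spt\mu$ we have $z=u(x)$. Hence $x|_{[0,t]}$ is a minimizer for $u$, and \eqref{cmp} gives
\[
\ln r(t)\geqslant\ln\delta-\int_0^t\lambda(x(s))\,ds .
\]
Integrate this over the initial point with respect to $\mu$. By invariance, $\ln r(t)\geqslant\ln\delta-t\int\lambda\,d\mu$. Since $\mu$ is arbitrary,
\begin{equation}\label{low}
r(t)\geqslant\delta e^{-at}\qquad\text{for all }t\geqslant0 .
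\end{equation}
By \eqref{up} and \eqref{low}, $\frac1t\ln r(t)\to-a$ for every $\varphi\in\Bc$ with $\varphi<u$. Such data exist, so $R(c)=a$ and (C2) holds.

Finally, fix $\psi\in\cSS$, let $\eps$ be as in \eqref{key}, and put $K=\max_M(u-\psi)$. For small $\delta$ and $m$, both $u$ and $u-\delta$ lie in $X(m,K)$. So \eqref{con} yields
\begin{equation}\label{pos}
R(c)=R(c,u-\delta)\geqslant\frac{\eps}{\max_M(u^c_--\psi)}>0 ,
\end{equation}
which completes the proof of (C1).

\subsection{The rate as $c$ tends to infinity}

For large $c>0$ we may take $\psi=0$, with $\eps=c-\max_Mh(x,0)$. Since $u^c_-=\lim_{t\to\infty}T_t0$, Lemma \ref{upper} gives
\[
u^c_-\leqslant e^{\Lambda\tau}(c+C_\tau)(\lambda_+^{-1}+\tau)\qquad\text{for every }\tau>0 .
\]
By \eqref{pos}, $\liminf_{c\to+\infty}R(c)\geqslant e^{-\Lambda\tau}(\lambda_+^{-1}+\tau)^{-1}$. Letting $\tau\to0$ and recalling that $R(c)\leqslant\lambda_+$, we obtain (C3). \qed

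\section{Proof of Theorem \ref{D}}

By Proposition \ref{P2}, $c\geqslant c_0$. So it suffices to prove the following two lemmas.

\begin{lemma}
If $c>c_0$, then $\int\lambda\,d\mu\neq0$ for every ergodic invariant probability measure $\mu$ of \eqref{CH}.
\end{lemma}

\begin{proof}
Fix $\psi\in\cSS$. On $T^*M\times\R$, put $w=z-\psi(x)$ and $f=1/\max\{1,|w|\}$. Along any orbit, \eqref{key} gives $\dot w>0$ wherever $w=0$, so $w$ vanishes at most once.

Choose a recurrent point at which Birkhoff's theorem holds for $\lambda$ and $f$. Moving this point along its orbit, we may assume that $w(s)$ has a constant sign $\sigma=\pm1$ for $s\geqslant0$. Dividing \eqref{key} by $|w|$ gives
\[
\sigma\Big(\lambda+\frac{d}{ds}\ln|w|\Big)\geqslant\frac{\eps}{|w|}\geqslant\eps f .
\]
Average this over $[0,t_n]$, where $t_n\to\infty$ are return times with $w(t_n)\to w(0)\neq0$. In the limit, $\sigma\int\lambda\,d\mu\geqslant\eps\int f\,d\mu>0$.
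\end{proof}

\begin{lemma}
Assume $(+)$ and $c=c_0$, and let $u$ solve \eqref{S}. Then some ergodic $\mu\in\fM_u$ satisfies $\int\lambda\,d\mu=0$.
\end{lemma}

\begin{proof}
By Proposition \ref{P2}, for each integer $n\geqslant1$ there is $x_n$ with $T_n(u-1)(x_n)\leqslant u(x_n)-1$. Let $\gamma_n:[0,n]\to M$ be a minimizer for $u-1$ ending at $x_n$. Let $z$ solve \eqref{ode} over $\gamma_n$, with $z(0)=u(\gamma_n(0))$. Since $\lambda\geqslant0$, we have $D(\gamma_n)\leqslant1$, and therefore
\[
u(x_n)\leqslant z(n)=T_n(u-1)(x_n)+D(\gamma_n)\leqslant u(x_n)-1+D(\gamma_n)\leqslant u(x_n).
\]
Equality holds throughout, so $\gamma_n$ is a minimizer for $u$ and $D(\gamma_n)=1$. Lemma \ref{meas} gives $\nu\in\fM_u$ with $\int\lambda\,d\nu=0$. Then $\spt\nu$ is a compact invariant subset of $\mathrm J^1_u\cap\{\lambda=0\}$, and any ergodic measure carried by it will do.
\end{proof}

\appendix
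\section{Preliminaries}\label{app}

The following three results are quoted without proof. They hold under (H1)--(H2) for smooth $\lambda$ of arbitrary sign, and none of them concerns large times.

\begin{proposition}[\cite{WWY,CCJWY}]\label{var}
Let $\varphi\in C(M)$.
\begin{enumerate}[(1)]
\item The problem \eqref{E} has a unique continuous viscosity solution on $M\times[0,+\infty)$. It is locally Lipschitz on $M\times(0,+\infty)$.
\item For $t>0$ this solution is given by \eqref{LO}, and the minimum over Lipschitz curves is attained.
\item Every minimizer $\gamma$ is $C^2$, and $(\gamma,\partial_vl(\gamma,\dot\gamma),z)$ is an orbit of \eqref{CH}.
\end{enumerate}
\end{proposition}

The formula \eqref{LO} is Herglotz' form of the variational principle; see \cite{CCJWY}, whose Appendix C covers manifolds. Uniqueness in (1) gives the semigroup property and identifies the fixed points of $\{T_t\}$ with the solutions of \eqref{S}. These solutions are therefore Lipschitz.

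\begin{proposition}[{\cite[Lemma 2.2]{DFIZ}}]\label{smooth}
Let $v$ be Lipschitz, with $\lambda v+h(x,d_xv)\leqslant b$ almost everywhere for some $b\in\R$. For every $\eta>0$ there is $\psi\in C^\infty(M)$ such that $\|\psi-v\|\leqslant\eta$ and $\lambda\psi+h(x,d_x\psi)\leqslant b+(1+\Lambda)\eta$.
\end{proposition}

This is the cited lemma applied to the continuous convex Hamiltonian $\lambda(x)v(x)+h(x,p)$, combined with $|\lambda\psi-\lambda v|\leqslant\Lambda\eta$.

\begin{proposition}[{\cite[Proposition 2.1.2 and Theorem 2.5.1]{Cl}}]\label{clarke}
Let $u$ be Lipschitz and let $x(\cdot)$ be a $C^1$ curve. If $u\circ x$ is differentiable at $s$, then
\[
(u\circ x)'(s)\leqslant\max\{\langle q,\dot x(s)\rangle:q\in D^*u(x(s))\}.
\]
\end{proposition}

Completeness of \eqref{CH} is never needed. In Lemma \ref{meas} the orbits lie in a compact set, and the vector field may be cut off outside a neighborhood of that set.

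\end{document}
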